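\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\newcommand{\sn}{\mathrm{sp}}
\newcommand{\dt}{\mathrm{det}}

\begin{document}

\title[Dade's conjecture for symplectic, orthogonal and spin groups]
{Quadratic unipotent characters and Dade's conjecture for symplectic, orthogonal and spin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Dade's conjecture, with Uno's refinement concerning degrees modulo $p$, for the finite symplectic, orthogonal and spin groups of arbitrary rank in their defining characteristic $p$, for every odd $p$. The first step is a formula, valid for all reductive groups in very good odd characteristic, which removes the characters of unipotent radicals from the problem. The second is an identity between symbols and partitions. For symplectic groups it describes the $p$-parts of the degrees of the quadratic unipotent characters in terms of nilpotent classes.
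\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime with $O_p(G)=1$. For an irreducible character $\chi$ of a subgroup $H$ write $|H|/\chi(1)=p^dr$ with $r$ prime to $p$. Then $d$ is the defect of $\chi$, and we call the class of $\pm r$ modulo $p$ its residue. Let $B$ be a $p$-block of $G$ of positive defect. Dade's conjecture \cite{D}, as refined by Uno \cite{U} following Isaacs and Navarro, asserts that for all $d$ and $r$
\begin{equation}\label{dade}
\sum_{C}(-1)^{|C|}\,k(N_G(C),B,d,r)=0 .
\end{equation}
Here $C$ runs over the conjugacy classes of chains $1<Q_1<\dots<Q_{|C|}$ of $p$-subgroups, and $k(H,B,d,r)$ is the number of irreducible characters of $H$ of defect $d$ and residue $\pm r$ whose block induces to $B$. Summing over $r$ gives Dade's original statement. Summing also over $d$ gives the Kn\"orr--Robinson form \cite{KR} of Alperin's weight conjecture. When the defect groups are abelian one expects such numerical relations to come from perfect isometries, but (\ref{dade}) is meant to hold for all defect groups.

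For a group of Lie type in characteristic $p$, the sum (\ref{dade}) becomes a sum over parabolic subgroups. The difficulty is that the characters of these subgroups are not classified. Olsson and Uno \cite{OU} overcame this for $GL(n,q)$, and Dade's conjecture was then proved for $SL(n,q)$ by Sukizaki \cite{Su}, for $U(n,q)$ by Ku \cite{Ku} and for $SU(n,q)$ by Bird \cite{Bi}. In types $B$, $C$ and $D$ we know only of results in small rank, such as \cite{AHH}.

In this paper we prove (\ref{dade}) in the defining characteristic for $Sp(2n,q)$, for the spin groups, and for all groups between $\Omega(V)$ and $O(V)$, where $q$ is odd and $\dim V\ge5$ (Theorem \ref{main}). Central quotients are included. Thus the conjecture holds at $p$ for all simple groups of types $B_n$, $C_n$, $D_n$ and ${}^2D_n$ in odd characteristic $p$.

Our first tool, Theorem \ref{red}, applies to groups of all types. It expresses the contribution of the characters which are non-trivial on unipotent radicals as a sum over non-zero nilpotent classes. Each term is an alternating sum of the original kind for a reductive centralizer. The proof treats the alternating sum as an integral with respect to Euler characteristic. It borrows the notion of depth from Moy and Prasad \cite{MP}, the use of graded nilpotent elements from DeBacker \cite{DeB}, and the characters attached to nilpotent elements from Kawanaka \cite{Ka}. The idea of moving a grading along a ray is taken from the work of Gomez, Gourevitch and Sahi \cite{GGS} on Whittaker models.

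What remains is an identity about characters of reductive groups. For $Sp(2n,q)$ it concerns the quadratic unipotent characters, those in the Lusztig series with $s^2=1$. Using a map of Waldspurger, Srinivasan (\cite{S}, Theorem 2.1) matched these characters with the quadratic unipotent characters of general linear groups, and this determines their number. Dade's conjecture requires them to be counted according to the $p$-parts of their degrees. We do this in Corollary \ref{quad}.

We do not treat $p=2$, nor the compatibility with automorphisms which is required in Sp\"ath's reduction theorem \cite{Sp1}. For exceptional groups we prove Theorem \ref{red}, but not the conjecture.

Section 2 defines the sums to be studied, and Section 3 proves the reduction to nilpotent classes. Section 4 contains the combinatorics of symbols. The sums are evaluated for symplectic and orthogonal groups in Section 5 and for spin groups in Section 6. Blocks enter only in Section 7.

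\smallskip\noindent
Notation: $q$ is a power of the odd prime $p$, and $\eta$ is the character of order $2$ of $\F_q^\times$. Algebraic groups over $\F_q$ are written $\mathbf G,\mathbf L,\dots$ and their groups of rational points $G,L,\dots$. If $\theta$ is a character of a normal subgroup of $H$, then $\Irr(H\mid\theta)$ is the set of irreducible characters of $H$ lying over $\theta$.

\section{Alternating sums}

Let $\mathbf G$ be a reductive group over $\F_q$, not necessarily connected, with Lie algebra $\g$. We fix the following data:
\begin{itemize}
\item a central extension $\widetilde G\to G$ whose kernel has order prime to $p$;
\item a central $p'$-subgroup $Z$ of $\widetilde G$ which contains this kernel and has central image in $\mathbf G$;
\item a Klein four-group $A$, with a homomorphism to the group of linear characters of $G$.
\end{itemize}
Except in Section 6 we shall have $\widetilde G=G$. We identify $p$-subgroups of $G$ with their unique lifts to $\widetilde G$.

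Let $H\le G$ contain the image of $Z$, let $\widetilde H$ be its preimage, and let $\chi\in\Irr(\widetilde H)$. Put $c(\chi)=|H|/\chi(1)$. Let $\omega_\chi$ be the character of $Z$ under $\chi$, and let $A_\chi=\{\alpha\in A:\alpha\chi=\chi\}$. For $\alpha\in A_\chi$ there is an invertible operator $T_\alpha$ on the module affording $\chi$, unique up to a scalar, such that $T_\alpha g=\alpha(g)gT_\alpha$ for all $g$. Any two of these operators commute or anticommute. We call $\chi$ \emph{twisted} if some pair anticommutes, in which case $A_\chi=A$.

\begin{definition}
The type of $\chi$ consists of $\omega_\chi$, of $A_\chi$, and of whether $\chi$ is twisted. A weight is a function $\wt(\chi)=\nu(\chi)[c(\chi)]$ with values in a commutative ring $\mathcal K$, where $\nu(\chi)$ depends only on the type and $c\mapsto[c]$ is a homomorphism $\mathbb Q_{>0}^\times\to\mathcal K^\times$.
\end{definition}

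We fix a weight, and write $\wt(H)$ and $\wt(H\mid\theta)$ for its sums over $\Irr(\widetilde H)$ and $\Irr(\widetilde H\mid\theta)$.

\begin{lemma}\label{cliff}
Let $U$ be a normal $p$-subgroup of $H$ and let $\theta\in\Irr(U)$.

(i) We have $\wt(H\mid\theta)=\wt(H_\theta\mid\theta)$, where $H_\theta$ is the stabilizer of $\theta$.

(ii) Suppose that $H=K\ltimes U$, and that $\theta$ has an extension to $H$ on which $Z$ acts trivially. Then $\wt(H\mid\theta)=[\,|U|/\theta(1)]\wt(K)$.
\end{lemma}

\begin{proof}
Induction in (i), and tensoring with the extension in (ii), are equivalences of categories. They preserve the action of $Z$ and commute with tensoring by $A$, which is trivial on $U$. So they preserve types. The effect on $c(\chi)$ is clear.
\end{proof}

A \emph{real cocharacter} of $\mathbf G$ is an element $x$ of $Y(\mathbf S)\otimes\mathbb R$, where $\mathbf S$ is an $\F_q$-split torus with cocharacter group $Y(\mathbf S)$. Let $\mathbf S_x$ be the smallest such torus and $\mathbf L_x$ its centralizer in $\mathbf G$. We have a grading $\g=\bigoplus_{r\in\mathbb R}\g(x,r)$. Let $\mathbf U_{x,r}$ (for $r>0$) and $\mathbf U_{x,r+}$ (for $r\ge0$) be generated by the root subgroups of degree $\ge r$ and $>r$ respectively. Put $\mathbf U_x=\mathbf U_{x,0+}$ and $\mathbf P_x=\mathbf L_x\ltimes\mathbf U_x$.

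Let $X(G)$ be the set of $G$-classes of real cocharacters. For a maximal split torus $\mathbf S$ it is the quotient of $Y(\mathbf S)\otimes\mathbb R$ by a finite group, so it is a semi-algebraic set. If a function $f$ on such a set is constant on the cells $\Delta$ of a finite decomposition into open cells, we put $\int f=\sum_\Delta(-1)^{\dim\Delta}f(\Delta)$. This is independent of the decomposition, is invariant under semi-algebraic bijections, and satisfies Fubini's theorem (\cite{vdD}, Chapter 4). An open interval has measure $-1$. An interval $[a,b)$, where $b\le\infty$, has measure $0$.

The groups just defined depend only on the position of $(x,r)$ with respect to finitely many hyperplanes. Hence we can define
\[
\Phi(G)=\int_{X(G)}\wt(P_x),\qquad \Psi(G)=\int_{X(G)}[\,|U_x|\,]\wt(L_x).
\]
For connected semisimple $\mathbf G$, the sum $\Phi(G)$ is the usual alternating sum over classes of parabolic subgroups. The sum $\Psi(G)$ is the part coming from characters trivial on the unipotent radicals. For a reductive subgroup containing the image of $Z$ we define $\Phi$ by restricting all the data.

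\section{Reduction to nilpotent classes}

In this section we assume that $p$ is very good for $\mathbf G^\circ$, and that $\g$ has a non-degenerate $\mathbf G$-invariant symmetric form $\langle\ ,\ \rangle$ defined over $\F_q$. For symplectic and orthogonal groups this holds for all odd $p$.

Let $e\in\g$ be nilpotent, with centralizer $\mathbf C$ and orbit $\mathcal O_e$. Let $\mathcal H(e)$ be the set of cocharacters $h$ such that $-h$ is associated with $e$ in the sense of \cite{J}. Thus $e\in\g(h,-2)$. We use the following facts (\cite{J}, Section 5, and \cite{Mc}).
\begin{enumerate}
\item[(N1)] The unipotent radical of $\mathbf C$ acts simply transitively on $\mathcal H(e)$. For $h\in\mathcal H(e)$ we have $\mathbf C\le\mathbf P_{-h}$, and $\mathbf R_e=\mathbf C\cap\mathbf L_h$ is reductive.
\item[(N2)] The map $\ad e:\g(h,i)\to\g(h,i-2)$ is injective for $i\ge1$ and surjective for $i\le1$. We have $\dim\mathcal O_e=2\dim\mathbf U_h-\dim\g(h,1)$.
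\item[(N3)] If $e\ne0$, each maximal torus of the stabilizer of the line through $e$ contains exactly one member of $\mathcal H(e)$.
\end{enumerate}
For each $G$-class of nilpotent elements of $\g(\F_q)$ we choose a representative $e$, and some $h\in\mathcal H(e)$ defined over $\F_q$. This is possible by (N3).

Fix a non-trivial character $\psi$ of $\F_q$. There is an $L_x$-equivariant isomorphism $U_{x,2}/U_{x,2+}\cong\g(x,2)(\F_q)$, induced by the identification of root subgroups with root spaces. So the characters of this quotient are the functions $\psi_e=\psi(\langle e,\cdot\rangle)$ with $e\in\g(x,-2)(\F_q)$. Such elements $e$ are nilpotent. We put
\[
I(x,e)=\wt(P_x\mid\psi_e).
\]

\begin{lemma}\label{pairs}
The map $(e,y)\mapsto(h+y,e)$ is a bijection from $\coprod_{e\ne0}X(R_e)$ to the set of $G$-classes of pairs $(x,e)$ with $0\ne e\in\g(x,-2)(\F_q)$.
\end{lemma}

\begin{proof}
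Let $(x,e)$ be such a pair. Distinct characters of $\mathbf S_x$ take distinct values on $x$, so $\mathbf S_x$ stabilizes the line through $e$. Apply (N3) to a maximal torus which contains $\mathbf S_x$ and is defined over $\F_q$. This gives a rational $h\in\mathcal H(e)$ commuting with $x$, and $y=x-h$ is a real cocharacter of $\mathbf C\cap\mathbf L_h$.

If $h'$ is another choice, a unique element of the unipotent radical of $\mathbf C$ takes $h$ to $h'$. By uniqueness it is rational and centralizes $\mathbf S_x$. So classes of pairs $(x,e)$ correspond to classes of triples $(e,h,y)$.
\end{proof}

\begin{lemma}\label{move}
Let $e\neq0$ and let $y$ be a real cocharacter of $\mathbf R_e$. For $\tau\ge0$ and all sufficiently small $\varepsilon>0$,
\[
I(h+(\tau+\varepsilon)y,e)=
\begin{cases}
I(h+\tau y,e)&\text{if }\tau>0,\\
[q^{\dim\mathcal O_e/2}]\wt(R_e\cap P_y)&\text{if }\tau=0.
\end{cases}
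\]
\end{lemma}

\begin{proof}
Put $x=h+\tau y$ and $x'=x+\varepsilon y$. Let $\g_{a,b}$ be the part of $\g$ of degree $a$ for $x$ and degree $b$ for $y$. For small $\varepsilon$ we have $P_{x'}=(L_x\cap P_y)U_x$. The group $U_{x',2}$ lies between $U_{x,2+}$ and $U_{x,2}$, and corresponds to $\bigoplus_{b\ge0}\g_{2,b}$. Now $e\in\g_{-2,0}$. Hence the characters of $U_{x,2}$ over the character $\psi_e$ of $U_{x',2}$ are the $\psi_{e'}$, where $e'$ is a rational point of the affine space
\[
\mathbf E=e+\bigoplus_{b>0}\g_{-2,b}.
\]

The connected unipotent group $\mathbf N=\mathbf L_x\cap\mathbf U_y$ acts on $\mathbf E$. For $b>0$ the degree of $\g_{0,b}$ for $h$ is $-\tau b\le0$, so $[e,\g_{0,b}]=\g_{-2,b}$ by (N2). Thus the orbit of $e$ is open in $\mathbf E$. It is also closed, being an orbit of a unipotent group on an affine variety. So $\mathbf N$ is transitive on $\mathbf E$. The stabilizer of $e$ in $\mathbf N$ is connected, because a cocharacter of $\mathbf S_y$ with direction close to $y$ normalizes it and contracts it to $1$. By Lang's theorem $N$ is transitive on $\mathbf E(\F_q)$.

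Since $N\le P_{x'}$, a character of $P_{x'}$ lies over $\psi_e$ on $U_{x',2}$ if and only if it lies over $\psi_e$ on $U_{x,2}$. Lemma \ref{cliff}(i), applied to $U_{x,2}$, now gives
\begin{equation}\label{exch}
I(x',e)=\wt\big((C\cap L_x\cap P_y)U_x\mid\psi_e\big).
\end{equation}

Let $\tau>0$. The gradings of $\mathbf L_x$ by $-h$ and by $\tau y$ coincide. By (N1) we get $C\cap L_x\le L_x\cap P_{-h}=L_x\cap P_y$. So the group in (\ref{exch}) is the stabilizer of $\psi_e$ in $P_x$, and $I(x',e)=I(x,e)$.

Let $\tau=0$. The group in (\ref{exch}) is then $(R_e\cap P_y)\ltimes U_h$. The commutator form $\psi(\langle e,[\cdot,\cdot]\rangle)$ on $U_h/U_{h,2}\cong\g(h,1)(\F_q)$ is non-degenerate by (N2). So exactly one $\theta\in\Irr(U_h)$ lies over $\psi_e$, and it has degree $q^{\dim\g(h,1)/2}$. The elements of $U_h/\ker\psi_e$ inverted by $h(-1)$ form an $R_e$-stable set of representatives for $\g(h,1)(\F_q)$. They identify $U_h/\ker\psi_e$ with a Heisenberg group, on which $R_e$ acts through the symplectic group. The Weil representation \cite{Ge} therefore extends $\theta$ to $R_e\ltimes U_h$, with $Z$ acting trivially. As $|U_h|/\theta(1)=q^{\dim\mathcal O_e/2}$, Lemma \ref{cliff}(ii) finishes the proof.
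\end{proof}

\begin{theorem}\label{red}
For every weight we have
\[
\Psi(G)=\sum_e\,[q^{\dim\mathcal O_e/2}]\,\Phi(R_e),
\]
where $e$ runs over the $G$-classes of nilpotent elements of $\g(\F_q)$. The term with $e=0$ is $\Phi(G)$.
\end{theorem}

\begin{proof}
For $r>0$ let $a(x,r)$ be the total weight of the irreducible characters of $\widetilde P_x$ which are trivial on $U_{x,r+}$ but not on $U_{x,r}$. Then
\[
\wt(P_x)=[\,|U_x|\,]\wt(L_x)+\sum_{r>0}a(x,r),\qquad a(x,r)=a(2x/r,2).
\]
We integrate $a$ over $X(G)\times\mathbb R_{>0}$ and make the substitution $(x,r)\mapsto(2x/r,r)$. Since $\mathbb R_{>0}$ has measure $-1$, we obtain
\[
\Psi(G)-\Phi(G)=\int_{X(G)}a(x,2).
\]
Now $a(x,2)$ is the sum of $I(x,e)$ over the $L_x$-orbits of non-zero elements $e$ of $\g(x,-2)(\F_q)$. By Lemma \ref{pairs} and Fubini's theorem,
\[
\Psi(G)-\Phi(G)=\sum_{e\ne0}\int_{y\in X(R_e)}I(h+y,e).
\]

Fix $e$. We compare the integrand with $[q^{\dim\mathcal O_e/2}]\wt(R_e\cap P_y)$, using Lemma \ref{move}. The two agree at $y=0$. On an open ray $\mathbb R_{>0}y$ their difference is a step function which vanishes near the origin and is continuous from the right. It is therefore a combination of characteristic functions of intervals $[a,b)$, and its integral over the ray is zero. By Fubini's theorem the two functions have the same integral over $X(R_e)$.
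\end{proof}

\noindent{\bf Example.} Let $G=Sp(2,q)$ and $\nu=1$. There are two non-zero nilpotent classes, each with $R_e=\{\pm1\}$. Thus $\Psi(G)-\Phi(G)=4[2q]$. This accounts for the four characters of degree $(q-1)/2$ of the Borel subgroup which are non-trivial on its unipotent radical.

\section{Symbols and quadratic unipotent characters}

Let $z,t$ be indeterminates and put $w_k=z^kt^{k(k-1)/2}$ for $k\ge1$. For a sequence $b=(b_k)$ of integers, almost all zero, write $w^b=\prod_k w_k^{b_k}$.

An ordered symbol $\Lambda$ is a pair $(S,T)$ of finite subsets of $\mathbb N$, taken up to the usual shift. It is degenerate if $S=T$. Let $z_1\ge\dots\ge z_M$ be its entries, let $\epsilon\in\{0,1\}$ be the parity of $M$, and let $\sigma$ be the number of entries which occur only once. We call $\Lambda$ even or odd according to $\epsilon$. Put $\alpha_j=z_j-\lfloor(M-j)/2\rfloor$. The rank and the $a$-invariant of $\Lambda$ are
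\[
\operatorname{rank}\Lambda=\sum_j\alpha_j,\qquad a(\Lambda)=\sum_j(j-1)\alpha_j .
\]

Put $g_k=z_k-z_{k+1}$. By shifting indefinitely we obtain an infinite sequence $g=(g_k)_{k\ge1}$ of non-negative integers with no two consecutive zeros. For large $k$ it agrees with $g^\epsilon$, where $g^\epsilon_k=1$ if $k\equiv\epsilon\pmod2$ and $g^\epsilon_k=0$ otherwise. Every such sequence arises, and it determines the entries up to shift. Since $\alpha_k-\alpha_{k+1}=g_k-g^\epsilon_k$, we have
\[
z^{\operatorname{rank}\Lambda}t^{a(\Lambda)}=w^{g-g^\epsilon}.
\]

Consider the path with vertices $1,2,\dots$ whose $k$-th edge joins $k$ and $k+1$. The edges with $g_k=0$ form a matching, and $\sigma=\sigma(g)$ is the number of unmatched vertices. Exactly $2^{\sigma(g)}$ ordered symbols give rise to $g$. Summing over all the sequences $g$ of parity $\epsilon$, we define
\[
S_\epsilon(\mu)=\sum_g\mu^{\sigma(g)}w^{g-g^\epsilon},\qquad
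S^{(2)}_\epsilon(\mu)=\sum_g\mu^{\sigma(g)}w^{2(g-g^\epsilon)}.
\]
The degenerate symbols give
\begin{equation}\label{deg}
S_0(0)=\prod_{k\ \rm even}(1-w_k)^{-1},\qquad S_0^{(2)}(0)=\prod_{k\ \rm even}(1-w_k^2)^{-1}.
\end{equation}

We turn to partitions. We attach the type $C$ to symplectic spaces, and the types $B$ and $D$ to quadratic spaces of odd and even dimension. Call an integer \emph{free} if it is even in type $C$, or odd in types $B$ and $D$. The Jordan types of nilpotent elements are the partitions $\lambda$ of the dimension in which each non-free part $i$ has even multiplicity $m_i$. Put $n(\lambda)=\lfloor|\lambda|/2\rfloor$, let $o$ be the number of odd parts, and let
\[
\beta(\lambda)=\tfrac12\Big(\sum_j(j-1)\lambda_j+\tfrac12(|\lambda|\pm o)-n(\lambda)\Big),
\]
with the sign $+$ in type $C$ only. By the formula for dimensions of centralizers (\cite{J}, Section 3), $\beta(\lambda)$ is the number of positive roots minus half the dimension of the orbit. For a type $X$ and a sequence $\varphi=(\varphi(1),\varphi(2),\dots)$ we put
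\[
F_X(\varphi)=\sum_{\lambda\text{ of type }X}z^{n(\lambda)}t^{\beta(\lambda)}\prod_{i>0\text{ free},\ m_i>0}\varphi(m_i).
\]

We encode $\lambda$ as follows. Extend it by zeros, and group equal non-free parts into consecutive pairs. Put $\ell_j=\lambda_j/2$ if $\lambda_j$ is free. For a pair in positions $j,j+1$ put $\ell_j=(\lambda_j-1)/2$ and $\ell_{j+1}=(\lambda_j+1)/2$. Finally put $\gamma_k=\ell_k-\ell_{k+1}+1$. Let $\lambda^0$ be the smallest partition of type $X$, that is, $(1)$ in type $B$ and the empty partition otherwise. Its sequence $\gamma^0$ is $2g^1$, $g^1+g^0$ or $2g^0$ in types $B$, $C$, $D$ respectively.

\begin{lemma}\label{part}
The map $\lambda\mapsto\gamma$ is a bijection from the partitions of type $X$ to the sequences of non-negative integers which agree with $\gamma^0$ for large $k$ and in which every neighbour of a zero is at least $2$. Moreover $z^{n(\lambda)}t^{\beta(\lambda)}=w^{\gamma-\gamma^0}$.
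\end{lemma}

\begin{proof}
We have $\gamma_k=0$ if $k,k+1$ form a pair, $\gamma_k=1$ if $\lambda_k=\lambda_{k+1}$ is free, and $\gamma_k\ge2$ otherwise. Conversely $\gamma$ determines the pairs, and it determines $\ell$ because $\ell_j=\ell^0_j$ for large $j$. The condition on neighbours ensures that the resulting $\lambda$ is decreasing.

The exponents of $z$ and $t$ in $w^{\gamma-\gamma^0}$ are $\sum(\ell_j-\ell^0_j)$ and $\sum(j-1)(\ell_j-\ell^0_j)$. The first is $n(\lambda)$. The second is $\frac12\sum(j-1)\lambda_j$ plus half the excess of the number of pairs of $\lambda$ over that of $\lambda^0$. This excess is $o/2$ in type $C$, and $(|\lambda^0|-o)/2$ in types $B$ and $D$. So the second exponent is $\beta(\lambda)$.
\end{proof}

\begin{theorem}\label{comb}
Let $X=B$ if $\epsilon=1$, and $X=D$ if $\epsilon=0$.

(i) Let $\varphi(1)=\mu\mu'$ and $\varphi(2)=\mu^2+\mu'^2-1$. For $m\ge3$ let $\varphi(m)=2\mu\mu'$ if $m$ is odd and $\varphi(m)=\mu^2+\mu'^2$ if $m$ is even. Then
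\[
\prod_k(1-w_k)\,S_\epsilon(\mu)S_\epsilon(\mu')=F_X(\varphi).
\]
If $\mu'=\mu$ or $\mu'=0$, then also $\prod_k(1-w_k)\,S_1(\mu)S_0(\mu')=\mu F_C(\varphi)$.

(ii) $\prod_k(1+w_k)\,S^{(2)}_\epsilon(\mu)=F_X(\mu,1,0,0,\dots)$.

(iii) $\prod_{k\ \rm odd}(1+bw_k)\prod_{k\ \rm even}(1-w_k)^{-1}=F_D(0,b,0,0,\dots)$.
\end{theorem}

\begin{proof}
Given $\gamma$, discard the vertices lying on edges with $\gamma_k=0$, and keep only the edges with $\gamma_k=1$. Call the connected components \emph{runs}. The finite runs are the non-empty sets $\{j:\lambda_j=i\}$ with $i>0$ free. In type $C$ there is also one infinite run. By Lemma \ref{part}, $F_X(\varphi)$ is the sum of the monomials $w^{\gamma-\gamma^0}$, each with a factor $\varphi(m)$ for every finite run of $m$ vertices.

(i) We first sum over the sequences $g,g'$ with given matchings. Apart from the normalization by $w^{-\gamma^0}$, the edge $k$ contributes
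\[
1-w_k,\qquad w_k,\qquad w_k^2+w_k^3+\cdots
\]
according as it lies in both matchings, in exactly one, or in neither. Let $\gamma_k$ be the exponent chosen. The neighbours of an edge in both matchings lie in neither, so $\gamma$ is as in Lemma \ref{part}.

Now fix $\gamma$. The edges with $\gamma_k=0$ lie in both matchings, and those with $\gamma_k\ge2$ lie in neither. The remaining choices are made independently in each finite run. A run with one vertex contributes $\mu\mu'$. In a run with $m\ge2$ vertices, the edges can alternate between the two matchings in two ways. Each end vertex is then unmatched in one matching, and this is the same matching at both ends exactly when $m$ is even. This contributes $\mu^2+\mu'^2$ for even $m$ and $2\mu\mu'$ for odd $m$. The only other possibility is that $m=2$ and the edge lies in both matchings, which contributes $-1$.

In type $C$ the alternation in the infinite run is prescribed by $g^1$ and $g^0$. Its first vertex $j$ contributes $\mu$ if $j$ is odd and $\mu'$ if $j$ is even. If $\mu'=0$, a non-zero term has only even finite runs, so $j$ is odd.

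(ii) An edge contributes $1+w_k$ if it is in the matching, and $w_k^2+w_k^3+\cdots$ if it is not. So a run is either an unmatched vertex, contributing $\mu$, or a single edge of the matching, contributing $1$.

(iii) If every run has two vertices, then $\gamma_k\in\{0,1\}$ for odd $k$ and $\gamma_k\ge2$ for even $k$, and there is no further condition.
\end{proof}

The quadratic unipotent characters of $Sp(2n,q)$ are labelled by pairs $(\Lambda_+,\Lambda_-)$ of total rank $n$, with $\Lambda_+$ odd and unordered and $\Lambda_-$ even and ordered (\cite{W}; \cite{S}, Lemma 2.2). The $p$-part of the degree is $q^a$, where $a=a(\Lambda_+)+a(\Lambda_-)$. Let $Q(z,t)$ be the sum of $z^nt^a$ over all these characters and all $n\ge0$. Thus $Q=\frac12S_1(2)S_0(2)$.

\begin{corollary}\label{quad}
$Q(z,t)=F_C(4,7,8,8,8,\dots)\prod_k(1-w_k)^{-1}$.
\end{corollary}

\noindent{\bf Remark.} At $t=1$ the right side is $\prod_k(1+z^k)^4(1-z^k)^{-2}$. By Gauss's identity this equals $\big(\sum_{m\ge0}z^{m(m+1)/2}\big)^2\prod_k(1-z^k)^{-4}$. This is the count by pairs of $2$-cores and $2$-quotients given by Theorem 2.1 of \cite{S}.

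\smallskip\noindent{\bf Example.} The $23$ quadratic unipotent characters of $Sp(4,q)$ give $9+9t+4t^2+t^4$, and the six of $Sp(2,q)$ give $5+t$. So the coefficient of $z^2$ in $Q\prod(1-w_k)$ is $4+7t+4t^2+t^4$. The four terms belong to the partitions $(4)$, $(2^2)$, $(2,1^2)$ and $(1^4)$.

\section{Symplectic and orthogonal groups}

Let $V$ be a non-degenerate symplectic or quadratic space over $\F_q$, and let $G=\widetilde G=G(V)$ be its full isometry group. Put $Z=\{\pm1\}$ and $A=\langle\dt,\sn\rangle$, where $\sn$ is the spinor norm followed by $\eta$. We let $A$ act trivially if $V$ is symplectic. For quadratic $V$ we have $\sn(-1)=\eta(\operatorname{disc}V)$, where $\operatorname{disc}V$ is the determinant of the form. Write $n(V)=\lfloor\dim V/2\rfloor$ and $|G|_p=q^{N(V)}$, and abbreviate $\Phi(G)$ and $\Psi(G)$ to $\Phi(V)$ and $\Psi(V)$.

The space $X(G)$ is a union of open cones, one of dimension $k$ for each class of flags $0<W_1<\dots<W_k$ of totally isotropic subspaces. On this cone $P_x$ is the stabilizer $P$ of the flag, and $L_x=GL(n_1,q)\times\dots\times GL(n_k,q)\times G(V_0)$ with $V_0=W_k^\perp/W_k$. In particular
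\begin{equation}\label{flags}
\Phi(V)=\sum_{\text{flags}/G}(-1)^k\wt(P).
\end{equation}
On the general linear factors $\dt$ is trivial and, for quadratic $V$, the character $\sn$ is the quadratic character of the determinant.

Let $E$ be an abelian group containing $\F_p^\times/\{\pm1\}$ and a square root $v$ of the class of $2$. We take for $\mathcal K$ the complex group algebra of $t^{\mathbb Q}\times E$. If $c=q^dr$ with $d\in\mathbb Q$ and $r$ prime to $p$, let $[c]$ be $t^{-d}$ times the class of $r$. Thus $[2]=v^2$. We write $\Phi_0(V)$ for the part of $\Phi(V)$ of degree $0$ in $t$. It is the contribution of the characters of defect zero.

Choose $\zeta\in\{\pm1\}$, a subgroup $A_0\le A$, and a sign $\delta$, with $\delta=1$ unless $A_0=A$. Put $\nu(\chi)=0$ unless $A_0\le A_\chi$. Otherwise put $\nu(\chi)=\omega_\chi(\zeta)$, multiplied by $\delta$ if $\chi$ is twisted. These functions $\nu$ span all functions of the type. The corresponding weights are multiplicative on direct products.

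Let $\kappa$ be either the trivial character of the Witt group of $\F_q$, or a fixed character $\kappa_0$ with value $-1$ on the anisotropic plane. We use $\kappa_0$ only in type $D$. It takes opposite values on the two quadratic spaces of each positive dimension. For symplectic spaces we put $\kappa=1$. Define
\begin{gather*}
K_X=\sum_{V\text{ of type }X}\kappa(V)z^{n(V)}t^{N(V)}\wt(G(V)),\\
K_{GL}=\sum_{n\ge0}z^nt^{n(n-1)/2}\wt(GL(n,q)),\qquad
\varphi(m)=\sum_{M}\kappa(M)\Phi_0(M),
\end{gather*}
where $M$ runs over the two quadratic spaces of dimension $m$.

\begin{lemma}\label{ind}
Suppose that $K_X/K_{GL}=F_X(\varphi)$, and that $\Phi(M)=\Phi_0(M)$ whenever $\dim M<m$. In type $C$ assume that $A_0=1$, and if $\kappa=\kappa_0$ assume that $\varphi$ vanishes on odd integers. Then
\[
\sum_V\kappa(V)\big(\Phi(V)-\Phi_0(V)\big)=0,
\]
where $V$ runs over the spaces of type $X$ and dimension $m$.
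\end{lemma}

\begin{proof}
The description of the groups $L_x$ gives
\[
\sum_V\kappa(V)z^{n(V)}t^{N(V)}\Psi(V)=K_X\sum_{k\ge0}(1-K_{GL})^k=K_X/K_{GL}.
\]
The rational nilpotent classes correspond to the decompositions $V\cong\bigoplus_iJ_i\otimes M_i$, and $R_e=\prod_iG(M_i)$ (\cite{SS}, IV.2). Here $J_i$ is a fixed space of dimension $i$ carrying one Jordan block. The space $M_i$ has dimension $m_i$ and is taken up to isometry. It is quadratic if $i$ is free and symplectic otherwise. For odd $i$ we scale the form on $J_i$ so that it has an orthonormal basis.

Suppose that $V$ is quadratic. Then $J_i\otimes M_i$ is a sum of $i$ copies of $M_i$ for odd $i$, and is hyperbolic for even $i$. So $\dt$ and $\sn$ restrict to the characters of the same name on each $G(M_i)$, and $\kappa(V)=\prod_{i\ \rm odd}\kappa(M_i)^i$. The exponents $i$ can be dropped when we sum over the $M_i$. Indeed $\kappa(M_i)=\pm1$ if $m_i$ is even, and if $m_i$ is odd and $\kappa=\kappa_0$ the sum vanishes with or without the exponent.

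In all cases $\Phi(R_e)=\prod_i\Phi(M_i)$. If $e\ne0$, all the $M_i$ have dimension less than $m$. If $M$ is symplectic then $\Phi_0(M)=1$, the weight of the Steinberg character. By Theorem \ref{red}, the coefficient of $z^{\lfloor m/2\rfloor}$ in $K_X/K_{GL}-F_X(\varphi)$ is therefore a power of $t$ times the sum in the statement.
\end{proof}

To compute $K_X$ we recall the Jordan decomposition (\cite{L1}; \cite{L2}, 4.23; \cite{L3}, 5.1). Let $\mathbf H$ be connected reductive with components of classical type. Each $\chi\in\Irr(H)$ determines an $H^*$-class of pairs $(s,u)$, where $s\in H^*$ is semisimple and $u$ is a unipotent character of $C^\circ_{\mathbf H^*}(s)(\F_q)$. Let $i(s,u)$ be the index of this group in the stabilizer of $(s,u)$ in $H^*$. There are $i(s,u)$ characters belonging to $(s,u)$, and they form one orbit under the diagonal automorphisms. They satisfy
\[
\chi(1)_p=u(1)_p,\qquad c(\chi)_{p'}=i(s,u)\,c(u)_{p'}.
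\]
When the centre is connected, the pair is determined by the multiplicities of $\chi$ in Deligne--Lusztig characters \cite{DM}. In general it is defined by restriction from that case. So the assignment is compatible with automorphisms and with restriction to the simply connected cover. Tensoring with a linear character multiplies $s$ by the dual central element. The central character of $\chi$ is obtained by evaluating the dual linear characters at $s$.

We also use the degree formulas (\cite{C}, 13.8). A unipotent character $u$ of a general linear or unitary group over $\F_q$, labelled by a partition $\rho$, has $u(1)_p=q^{\sum(j-1)\rho_j}$ and $c(u)_{p'}\equiv\pm1\pmod p$. If $u$ is labelled by a symbol $\Lambda$, then $u(1)_p=q^{a(\Lambda)}$. In this case $\pm c(u)_{p'}$ is congruent to $2^{(\sigma-1)/2}$ if $\Lambda$ is odd, to $2^{(\sigma-2)/2}$ if $\Lambda$ is even and non-degenerate, and to $1$ if $\Lambda$ is degenerate.

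For $GL(n,q)$ the pair $(s,u)$ amounts to a partition $\rho_P$ for each monic irreducible polynomial $P\ne Y$ in $\F_q[Y]$. Let $f_k$ be the monic polynomial in which the multiplicity of $P$ is the number of columns of length $k$ of $\rho_P$. For the other groups we treat the eigenvalues $\xi\ne\pm1$ of $s$ in the same way, using the minimal polynomial of $\xi+\xi^{-1}$. Then $f_k(\pm2)\ne0$. The eigenspaces $V_\pm$ for the eigenvalues $\pm1$ give two symbols $\Lambda_\pm$. The triples $((f_k),\Lambda_+,\Lambda_-)$ label the irreducible characters of the following groups:
\begin{itemize}
\item the groups $Sp(2n,q)$, if $\Lambda_+$ is odd and unordered and $\Lambda_-$ is even and ordered;
\item the groups $SO(2n+1,q)$, if both symbols are odd and unordered;
\item the groups $O^\pm(2n,q)$, if both symbols are even and ordered.
\end{itemize}
For the last case see (\cite{AMR}, Proposition 1.7). If both symbols are degenerate and $n>0$, the character is induced from $SO^\pm(2n,q)$. Otherwise it restricts irreducibly. An even symbol $(S,T)$ belongs to an eigenspace with $\kappa_0=(-1)^{(|S|-|T|)/2}$. In all three cases the formulas above give
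\begin{equation}\label{mono}
z^nt^N[c(\chi)]=\prod_kw_k^{\deg f_k}\prod_{\Lambda=\Lambda_\pm}z^{\operatorname{rank}\Lambda}\,t^{a(\Lambda)}\,v^{\sigma-\epsilon}.
\end{equation}
For $GL(n,q)$ only the first product occurs.

For polynomials $f$ and $g$ let $(f,g)$ be the value of $\eta$ on the product of $g(y)$ over the roots $y$ of $f$, with $\eta(0)=0$. In types $C$ and $D$, the sign $\omega_\chi(-1)$ is $\sn(s)$. Zassenhaus's formula for the spinor norm gives
\begin{equation}\label{central}
\omega_\chi(-1)=\eta(\operatorname{disc}V_-)\prod_k(f_k,Y+2)^k.
\end{equation}
In $GL(n,q)$ we have $\omega_\chi(-1)=\prod_k(f_k,Y)^k$. In type $D$ a unitary factor of degree $m$ in the centralizer of $s$ contributes $(-1)^m$ to $\kappa_0(V)$, so
\begin{equation}\label{witt}
\kappa_0(V)=\kappa_0(V_+)\kappa_0(V_-)\prod_k(f_k,Y^2-4)^k.
\end{equation}

Call $(f_k)$ \emph{symmetric} if $f_k(-Y)=\pm f_k(Y)$ for all $k$. Call a triple symmetric if in addition $\Lambda_+=\Lambda_-$. Tensoring with $\sn$ replaces $s$ by $-s$. So in $GL(n,q)$ and $SO(2n+1,q)$ it fixes exactly the characters with symmetric labels.

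\begin{lemma}\label{twist}
Let $V$ be quadratic of dimension $2n$.

(i) The characters of $O(V)$ fixed by $\dt$ are those for which both symbols are degenerate. Such a character is fixed by $A$ if and only if its triple is symmetric, and it is then twisted if and only if $n$ is odd.

(ii) For given $c(\chi)$ and $\omega_\chi$, the number of characters of $O(V)$ fixed by $\sn$ is the number of symmetric triples.
\end{lemma}

\begin{proof}
We may assume $n>0$. In (i) only the last assertion needs proof. Write $\chi|_{SO(V)}=\chi_1+\chi_2$. Then $\chi_1$ is the only character belonging to its pair $(s,u)$, and $\chi$ is twisted exactly when $\sn\cdot\chi_1=\chi_2$. Take $g\in O(V)$ carrying $(s,u)$ to $(-s,u)$. We must show that $\det g=(-1)^n$.

Over $\overline\F_q$, the element $g$ interchanges the eigenspaces $V_\xi$ and $V_{-\xi}$ of $s$. On the sum of those with $\xi^4\ne1$ it stabilizes a Lagrangian subspace, so it has determinant $1$ there. On $V_+\oplus V_-$ its determinant is $\det(g^2|_{V_+})$. This is $1$, because $g^2$ fixes a degenerate unipotent character of $SO(V_+)$. For $\xi^2=-1$, its determinant on $V_\xi\oplus V_{-\xi}$ is $(-1)^{\dim V_\xi}$. Finally $\dim V_\xi\equiv n\pmod2$.

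(ii) By (i) it remains to consider the case where $(f_k)$ is symmetric and $\Lambda_\pm$ are non-degenerate and equal as unordered symbols. This gives four triples, of which two are symmetric. They label the extensions of the two characters $\chi_1,\chi_2$ of $SO(V)$ belonging to one pair $(s,u)$.

This pair is conjugate to $(-s,u)$ under $SO(V)$, so its image $(\bar s,u)$ in the adjoint group has $i(\bar s,u)=4$. Hence $\chi_1+\chi_2$ has four distinct constituents on $\Omega(V)$, and $\sn$ fixes both $\chi_1$ and $\chi_2$. Each of the four extensions is therefore fixed by exactly one of $\sn$ and $\dt\cdot\sn$. Conjugation by a similitude with non-square multiplier interchanges these two linear characters, and preserves $c(\chi)$ and $\omega_\chi$. So in total each of them fixes half of the characters in question.
\end{proof}

\begin{theorem}\label{class}
For every symplectic or quadratic space $V$ and every $(\zeta,A_0,\delta)$ we have $\Phi(V)=\Phi_0(V)$.
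\end{theorem}

\begin{proof}
We use induction on $\dim V$, the case $V=0$ being trivial.

\emph{Step 1: the cases to be considered.} In type $C$ we may take $A_0=1$. Let $V$ be quadratic. Scaling the form by a non-square interchanges $\sn$ and $\dt\cdot\sn$, so we may omit $A_0=\langle\dt\cdot\sn\rangle$. All the groups in (\ref{flags}) contain $-1$. If an element of $A_0$ is non-trivial on $-1$, all weights are zero. If $\zeta=-1$ and an element of $A$ is non-trivial on $-1$, tensoring with it shows that $\Phi(V)=0$.

In type $B$ this leaves $\zeta=1$ with $A_0=1$ or $\langle\sn\rangle$. In the first case the two spaces of a given dimension have the same $\Phi$. In the second only one of them contributes. In type $D$ only the space of square discriminant contributes, unless $\zeta=1$ and $A_0\le\langle\dt\rangle$. There we separate the two spaces by using both $\kappa=1$ and $\kappa=\kappa_0$.

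By Lemma \ref{ind} it is now enough to prove $K_X/K_{GL}=F_X(\varphi)$ for the rows of the following table. All rows are needed in type $D$, rows 1 and 2 in type $C$, and rows 1 and 5 in type $B$. In row 6 we put $b=\delta$ if $\zeta=1$ and $b=\delta\eta(2)$ if $\zeta=-1$.
\[
\begin{array}{c|l|c|l}
&(\zeta,A_0)&\kappa&\varphi\\ \hline
1&(1,1)&1&4v^2,\ 8v^2-1,\ 8v^2,\ 8v^2,\ \dots\\
2&(-1,1)&1&0,\ 4v^2-1,\ 0,\ 4v^2,\ 0,\ 4v^2,\ \dots\\
3&(\pm1,\langle\dt\rangle)&1&0,\ -1,\ 0,\ 0,\ \dots\\
4&(1,1),\ (1,\langle\dt\rangle)&\kappa_0&0,\ -q,\ 0,\ 0,\ \dots\\
5&(1,\langle\sn\rangle)&1&2v^2,\ 1,\ 0,\ 0,\ \dots\\
6&(-1,\langle\sn\rangle),\ (\pm1,A)&1&0,\ b,\ 0,\ 0,\ \dots
\end{array}
\]

\emph{Step 2: the values of $\varphi$.} If $\dim M=1$, then $O(M)$ has two characters, each with $c=2$.

Let $\dim M\ge3$. The stabilizer of a non-trivial flag has a non-trivial normal $p$-subgroup, so only $O(M)$ has characters of defect zero. They are the four extensions of the Steinberg character of $\Omega(M)$. These have $[c]=v^2$ and are permuted regularly by $A$. One of them, afforded by the homology of the building, is trivial on $-1$.

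Let $\dim M=2$. Then $O(M)$ is dihedral of order $2l$, where $l=q-\kappa_0(M)$. The discriminant is a square if and only if $4\mid l$. The four linear characters have $[c]=v^2$ and are permuted regularly by $A$. The other $l/2-1$ characters have $[c]=1$ and are fixed by $\dt$. The sum of their signs $\omega_\chi(-1)$ is $-1$ if $4\mid l$, and $0$ otherwise. If $4\mid l$, exactly one of them is fixed by $\sn$. It is induced from a character of order $4$, it is twisted, and it has $\omega_\chi(-1)=(-1)^{l/4}=\eta(2)$. If $4\nmid l$, none is fixed by $\sn$. For the hyperbolic plane we must also subtract the weight of $GL(1,q)$. Its $q-1$ characters have $[c]=1$ and $A_\chi=\langle\dt\rangle$, and their signs add up to zero. These facts give the last column of the table.

\emph{Step 3: the series $K_X/K_{GL}$.} By (\ref{mono})--(\ref{witt}) and Lemma \ref{twist}, this series is $\Sigma\prod_kr_k$. Here $\Sigma$ is the sum over the symbols, and $r_k$ is the sum over $f_k$ divided by the corresponding sum for the general linear groups. We claim that in type $D$ these factors are as follows, where $w=w_k$.
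\[
\begin{array}{c|l|l|l}
&\Sigma&r_k\ (k\text{ odd})&r_k\ (k\text{ even})\\ \hline
1&S_0(2v)^2&1-w&1-w\\
2&S_0(2v)S_0(0)&1-w&1-w\\
3&S_0(0)^2&1-w&1-w\\
4&S_0(0)^2&1-qw&1-w\\
5&S_0^{(2)}(2v^2)&1+w&1+w\\
6&S_0^{(2)}(0)&1+bw&1+w
\end{array}
\]

By (\ref{mono}), the sum over one even ordered symbol is $S_0(2v)$, and the sum over two equal ones is $S_0^{(2)}(2v^2)$. Suppose that a sign $\kappa_0(V_\pm)$ or $\eta(\operatorname{disc}V_-)$ is present. Moving a single entry to the other row changes this sign, so only the degenerate symbols survive. They have even rank and belong to hyperbolic spaces, so their sign is $+1$. This gives $\Sigma$.

The sum of $w^{\deg f}$ over all monic $f$ is $(1-qw)^{-1}$. The sum of $(f,g)w^{\deg f}$ is $1$ if $g$ is linear, and is $1-w$ if $g$ is monic and square-free of degree $2$. A condition that $f$ be prime to a given polynomial removes the corresponding Euler factors. All signs are trivial for even $k$. Without signs,
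\[
r_k=\frac{(1-w)^2}{1-qw}\Big/\frac{1-w}{1-qw}=1-w .
\]
For odd $k$, the sign (\ref{central}) makes the numerator $1-w$, and the corresponding sign for $GL(n,q)$ makes the denominator $1$. The sign (\ref{witt}) makes the numerator $1-w$ and leaves the denominator unchanged. This gives rows 1 to 4.

In rows 5 and 6 we have $f_k=Y^ig(Y^2)$ with $i\in\{0,1\}$ and $g(4)\ne0$. For $GL(n,q)$ we have $f_k=g(Y^2)$ with $g(0)\ne0$. The two sums over $g$ are equal, also when they carry the signs $\eta(g(4))$ and $\eta(g(0))$ given by the central characters. What remains is the sum over $i$. For odd $k$, the term $i=1$ acquires the factor $\eta(2)$ from (\ref{central}) if $\zeta=-1$, and the factor $\delta$ from Lemma \ref{twist}(i). This proves the claim.

In types $B$ and $C$ the factors $r_k$ are the same. The sum over one odd unordered symbol is $(2v)^{-1}S_1(2v)$. So in type $C$ we have $\Sigma=(2v)^{-1}S_1(2v)S_0(2v)$ in row 1 and $\Sigma=(2v)^{-1}S_1(2v)S_0(0)$ in row 2. In type $B$ we have $O(V)=SO(V)\times\{\pm1\}$, which gives a factor $2v^2$ for each space that contributes. Hence $\Sigma=S_1(2v)^2$ in row 1 and $\Sigma=S_1^{(2)}(2v^2)$ in row 5.

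The identity $K_X/K_{GL}=F_X(\varphi)$ is now Theorem \ref{comb}(i) in rows 1 and 2, and Theorem \ref{comb}(ii) in row 5. In rows 3, 4 and 6 it follows from (\ref{deg}) and Theorem \ref{comb}(iii).
\end{proof}

\section{Spin groups}

Let $V$ be quadratic and $G=O(V)$. We now take for $\widetilde G$ the Clifford group, a central extension of $G$ by $Z=\F_q^\times$. The preimage of $SO(V)$ is $GSpin(V)$. Fix $\omega\in\Irr(Z)$ with $\omega(-1)=-1$, and keep $A$ and $\mathcal K$ as in Section 5.

For $H\le G$, we call a $\langle\dt\rangle$-orbit on $\Irr(\widetilde H\mid\omega)$ a \emph{spin class} of $H$. We give it the weight $[c(\chi)]$ if it consists of one character $\chi$, and the weight $v^{-1}[c(\chi)]$ if it consists of two. For $A_0=1$ or $A_0=\langle\sn\rangle$, let $\wt(H)$ be the total weight of the spin classes fixed by $A_0$. This comes from a weight in the sense of Section 2.

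Let $\pi\in\widetilde G$ be the product of the vectors of an orthogonal basis. It lies over $-1$. If $\dim V$ is odd, then $\pi$ is central and has determinant $-1$. So restriction identifies the spin classes of $O(V)$ with $\Irr(GSpin(V)\mid\omega)$. If $\dim V$ is even and positive, then $\pi$ is central in $GSpin(V)$ and reflections conjugate it to $-\pi$. So induction identifies the spin classes with the members of $\Irr(GSpin(V)\mid\omega)$ on which $\pi$ acts by a prescribed one of its two possible scalars.

\begin{lemma}\label{spinind}
Lemma \ref{ind} holds in types $B$ and $D$ for these two weights, if symplectic spaces are given the weight with $\nu=1$.
\end{lemma}

\begin{proof}
Grade the $\omega$-part of the group algebra of $\widetilde H$ by $\dt$. The spin classes are its simple graded modules, up to change of parity. For $H_1\times H_2\le O(V_1\oplus V_2)$ this algebra is the graded tensor product of those of $H_1$ and $H_2$. Hence spin classes of the product correspond to pairs of spin classes, compatibly with $\sn$ (\cite{Kl}, 12.2). Character degrees multiply, with an extra factor $2$ when both classes have two elements. The product class has two elements when exactly one of the factors does. Our weights are therefore multiplicative.

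The extension splits over the general linear factors of $L_x$ and over the symplectic factors of $R_e$. It remains to consider $O(M)$ acting diagonally on $i$ copies of $M$, where $i$ is odd. The map $g\mapsto g\otimes\dots\otimes g$ of Clifford groups raises scalars to the power $i$. It is multiplicative up to a sign which depends only on the parities of the two arguments, and this sign is a coboundary over $\mathbb C$. Also $\omega^{i-1}$ extends to the Clifford group of $M$, since the Clifford norm restricts to squaring on $Z$. So the graded algebra of the diagonal subgroup is isomorphic to that of $O(M)$, compatibly with $\sn$. The proof of Lemma \ref{ind} now applies.
\end{proof}

\begin{theorem}\label{spin}
For both weights and every quadratic space $V$ we have $\Phi(V)=\Phi_0(V)$.
\end{theorem}

\begin{proof}
The two spaces of a given odd dimension have the same group $GSpin$ and the same $\Phi$. So, by induction and Lemma \ref{spinind}, it suffices to prove $K_X/K_{GL}=F_X(\varphi)$ for $\kappa=1$ in types $B$ and $D$, and for $\kappa=\kappa_0$ in type $D$. We show that the data are as follows. The identity then follows from Theorem \ref{comb}(ii), (iii) and (\ref{deg}).
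\[
\begin{array}{l|c|l|l|l|l}
A_0&\kappa&\varphi&\Sigma&r_k\ (k\text{ odd})&r_k\ (k\text{ even})\\ \hline
1,\ \langle\sn\rangle&1&2v,\ 1,\ 0,\dots&S_\epsilon^{(2)}(2v)&1+w&1+w\\
1&\kappa_0&0,\ -q,\ 0,\dots&S_0^{(2)}(0)&1-qw&1+w\\
\langle\sn\rangle&\kappa_0&0,\ -\eta(-1),\ 0,\dots&S_0^{(2)}(0)&1-\eta(-1)w&1+w
\end{array}
\]

\emph{The values of $\varphi$.} If $\dim M\ge3$ then $\Phi_0(M)=0$, since the Steinberg character of $Spin(M)$ is trivial on the centre. If $\dim M=1$ there is one spin class, of weight $v$. If $\dim M=2$ and $l=|SO(M)|$, there are $l/2$ spin classes of weight $1$. For the hyperbolic plane we subtract $q-1$ classes of weight $1$, none of them fixed by $\sn$.

Still for $\dim M=2$, let $\theta\in\Irr(GSpin(M)\mid\omega)$. The class induced from $\theta$ is fixed by $\sn$ exactly when a reflection takes $\theta$ to $\sn\cdot\theta$. This means that $\theta$ restricts to the character of order $2$ of the cyclic group $Spin(M)$, which has order $l$. As $\theta(-1)=-1$, there is one such class if $l\equiv2\pmod4$, and none otherwise. This congruence means that $\kappa_0(M)=-\eta(-1)$. So $\varphi$ is as stated.

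\emph{The labels.} The dual group of $GSpin(V)$ is a connected group of symplectic or orthogonal similitudes. For its semisimple classes see (\cite{FS}, Section 1). The characters over $\omega$ belong to the elements $s$ with a fixed multiplier $m_0$, and $\eta(m_0)=\omega(-1)=-1$. We define the $f_k$ from the values $\xi+m_0\xi^{-1}$, for the eigenvalues $\xi$ with $\xi^2\ne m_0$. They are prime to the irreducible polynomial $Y^2-4m_0$. The kernel $V'$ of $s^2-m_0$ is a space of even dimension over $\F_{q^2}$, symplectic in type $B$ and quadratic in type $D$. It contributes one symbol $\Lambda$, whose rank and $a$-invariant count twice.

In type $B$ the symbol is odd and unordered, and $i(s,u)=1$. The spin class has weight $v\cdot v^{\sigma-1}$, up to a power of $t$. Adding over the two spaces gives $\Sigma=S_1^{(2)}(2v)$.

In type $D$ with $V\ne0$, the rational centralizer of $s$ in the full group of similitudes lies in the connected group. So each class of the full group splits into two classes, which correspond to the two values on $\pi$. We fix one of them. If $V'\neq0$, the rational centralizer has two components, coming from the orthogonal group of $V'$. Hence a non-degenerate unordered symbol gives two characters $\chi_1,\chi_2$, and a degenerate symbol gives one. The spin classes are thus counted by ordered symbols, with weight $v^\sigma$ up to a power of $t$. This gives $\Sigma=S_0^{(2)}(2v)$. In place of (\ref{witt}) we have
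\[
\kappa_0(V)=(-1)^{(|S|-|T|)/2}\prod_k(f_k,Y^2-4m_0)^k,\qquad\Lambda=(S,T).
\]
So $\Sigma=S_0^{(2)}(0)$ for $\kappa=\kappa_0$.

\emph{The action of $\sn$.} It replaces $s$ by $-s$ and preserves the unordered symbol. We claim that a spin class is fixed if and only if $(f_k)$ is symmetric. This is clear unless there are two characters $\chi_1,\chi_2$ as above. Suppose that this is so, and that $(f_k)$ is symmetric.

If $\operatorname{disc}V$ is a square, then $\sn(\pi)=1$, so $(s,u)$ is conjugate to $(-s,u)$ in the connected group. As in Lemma \ref{twist}(ii), $\chi_1+\chi_2$ has four distinct constituents on $Spin(V)$. Since $Z\cdot Spin(V)$ is the kernel of $\sn$ in $GSpin(V)$, both characters are fixed by $\sn$.

If $\operatorname{disc}V$ is not a square, then $GSpin(V)=\langle Z,\pi\rangle Spin(V)$. The restrictions of $\chi_1,\chi_2$ to $Spin(V)$ are then distinct and irreducible. They form an orbit under diagonal automorphisms, and this orbit is stable under the graph automorphism. We use the theorem of Sp\"ath (\cite{Sp2}, Theorem A, which includes the earlier results for type $A$). It states that each such orbit contains a character whose stabilizer is the product of its stabilizer among the inner and diagonal automorphisms and its stabilizer among the graph and field automorphisms. So the graph automorphism, which is induced by a reflection, fixes both restrictions. As it changes the value on $\pi$, it takes $\chi_j$ to $\sn\cdot\chi_j$. This proves the claim.

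\emph{The factors $r_k$.} Without signs, the sum over $f_k$ is $(1-w^2)/(1-qw)$, so $r_k=1+w$. With the sign $(f_k,Y^2-4m_0)$ the sum is $1-w$, so $r_k=1-qw$. For $A_0=\langle\sn\rangle$ we have $f_k=Y^ig(Y^2)$ with $g(4m_0)\ne0$, and the sum over $g$ cancels as before. In this case $(f_k,Y^2-4m_0)=\eta(-4m_0)^i=(-\eta(-1))^i$. This completes the table.
\end{proof}

\section{Dade's conjecture}

\begin{theorem}\label{main}
Let $q$ be a power of an odd prime $p$. Let $G$ be one of the following groups, or a quotient of one of them by a central subgroup:

(i) $Sp(2n,q)$, where $n\ge1$;

(ii) a group with $\Omega(V)\le G\le O(V)$, where $V$ is a quadratic space over $\F_q$ of dimension at least $5$;

(iii) $Spin(V)$, with $V$ as in (ii).

\noindent Then (\ref{dade}) holds for every $p$-block $B$ of $G$ of positive defect and all $d$ and $r$.
\end{theorem}

\begin{proof}
The centres are $p'$-groups, so the statement passes to central quotients. Let $G$ be as in (i), (ii) or (iii), and let $U$ be a Sylow $p$-subgroup. Every block of positive defect has defect group $U$. This is proved in \cite{H} for $Sp(2n,q)$ and $Spin(V)$, and it follows for (ii) since $|G:\Omega(V)|$ is prime to $p$. Since $C_G(U)=Z(G)\times Z(U)$, Brauer's first main theorem shows that $B$ is the only block of positive defect with its central character $\omega_B\in\Irr(Z(G))$.

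For a non-trivial chain $C$, every block of $N_G(C)$ induces to a block of $G$ (\cite{KR}, 3.2). The induced block has positive defect and the same character on $Z(G)$. All terms of (\ref{dade}) vanish if $d=0$, so let $d>0$. The condition on blocks in (\ref{dade}) is then just the condition of lying over $\omega_B$.

The poset of non-trivial $p$-subgroups of $G$ is $G$-homotopy equivalent to the building \cite{TW}. The complex of flags of totally isotropic subspaces is the building or a subdivision of it. So these complexes have the same Lefschetz invariant in the Burnside ring of $G$, and we may replace chains by flags in (\ref{dade}). We must therefore consider the $G$-classes of pairs consisting of a flag, of length $k$ say, and an irreducible character of its stabilizer. We have to show that those with a given central character, residue and positive defect cancel when counted with the sign $(-1)^k$.

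In case (i) this is Theorem \ref{class}. For $O(V)$ that theorem gives the cancellation separately for each type of character. Let $G$ be as in (ii), and let $A_1\le A$ be the group of characters trivial on $G$. Let $\chi$ be an irreducible character of the stabilizer of a flag in $O(V)$, and put $A_2=A_1\cap A_\chi$. By Clifford theory the $A_1$-orbit of $\chi$ gives $|A_2|$ classes of pairs for $G$, each with $c=c(\chi)|A_2|/|A_1|$. The one exception is that $A_2=A$ and $\chi$ is twisted. Then the orbit gives one class, with $c=c(\chi)/2$. These numbers depend only on the type and on $c(\chi)$, so the cancellation follows for $G$.

Let $G=Spin(V)$. If $\omega_B$ is trivial on the kernel of $G\to\Omega(V)$, we are in case (ii). Otherwise we use the notation of Section 6. The preimage of every flag stabilizer contains $\pi$. Hence the $O(V)$-classes of pairs consisting of a flag and a spin class correspond bijectively to the classes of pairs for $GSpin(V)$ which lie over $\omega$ and, if $\dim V$ is even, have a prescribed value on $\pi$. Up to a fixed factor, the weights record the defects and residues.

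If $\dim V$ is odd or $\operatorname{disc}V$ is a square, this bijection commutes with $\sn$. In the remaining case $\sn(\pi)=-1$, and no pair for $GSpin(V)$ is fixed by $\sn$. In all cases Theorem \ref{spin} shows that the pairs for $GSpin(V)$ which are fixed by $\sn$ cancel, and that the others also cancel, for each central character, residue and positive defect.

Finally we restrict to $Z\cdot Spin(V)$, the kernel of $\sn$. A fixed character gives two characters, and an orbit of length two gives one. The characters over $\omega$ so obtained restrict bijectively to the characters of the flag stabilizers in $Spin(V)$ which are non-trivial on $Z\cap Spin(V)$. For each of the two kinds, $c$ changes by a fixed factor prime to $p$. Also $Z(G)$ is central in $GSpin(V)$. This gives the cancellation for $Spin(V)$.
\end{proof}

\begin{thebibliography}{AMR}

\bibitem[AHH]{AHH} J. An, F. Himstedt and S.-C. Huang, Dade's invariant conjecture for the symplectic group $Sp_4(2^n)$ and the special unitary group $SU_4(2^{2n})$ in defining characteristic, Comm. Algebra 38 (2010).

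\bibitem[AMR]{AMR} A.-M. Aubert, J. Michel and R. Rouquier, Correspondance de Howe pour les groupes r\'eductifs sur les corps finis, Duke Math. J. 83 (1996).

\bibitem[Bi]{Bi} K. Bird, Dade's conjecture in the finite special unitary groups, Ph.D. thesis, University of Illinois at Chicago.

\bibitem[C]{C} R. W. Carter, Finite groups of Lie type: conjugacy classes and complex characters, Wiley, 1985.

\bibitem[D]{D} E. C. Dade, Counting characters in blocks, I, Invent. Math. 109 (1992).

\bibitem[DeB]{DeB} S. DeBacker, Parametrizing nilpotent orbits via Bruhat--Tits theory, Ann. of Math. 156 (2002).

\bibitem[DM]{DM} F. Digne and J. Michel, On Lusztig's parametrization of characters of finite groups of Lie type, Ast\'erisque 181--182 (1990).

\bibitem[vdD]{vdD} L. van den Dries, Tame topology and o-minimal structures, Cambridge University Press, 1998.

\bibitem[FS]{FS} P. Fong and B. Srinivasan, The blocks of finite classical groups, J. Reine Angew. Math. 396 (1989).

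\bibitem[Ge]{Ge} P. G\'erardin, Weil representations associated to finite fields, J. Algebra 46 (1977).

\bibitem[GGS]{GGS} R. Gomez, D. Gourevitch and S. Sahi, Generalized and degenerate Whittaker models, Compos. Math. 153 (2017).

\bibitem[H]{H} J. E. Humphreys, Defect groups for finite groups of Lie type, Math. Z. 119 (1971).

\bibitem[J]{J} J. C. Jantzen, Nilpotent orbits in representation theory, in: Lie theory, Progr. Math. 228, Birkh\"auser, 2004.

\bibitem[Ka]{Ka} N. Kawanaka, Generalized Gelfand--Graev representations and Ennola duality, Adv. Stud. Pure Math. 6 (1985).

\bibitem[Kl]{Kl} A. Kleshchev, Linear and projective representations of symmetric groups, Cambridge University Press, 2005.

\bibitem[KR]{KR} R. Kn\"orr and G. R. Robinson, Some remarks on a conjecture of Alperin, J. London Math. Soc. 39 (1989).

\bibitem[Ku]{Ku} C. Ku, Dade's ordinary conjecture for the finite unitary groups in the defining characteristic, Ph.D. thesis, California Institute of Technology, 1999.

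\bibitem[L1]{L1} G. Lusztig, Irreducible representations of finite classical groups, Invent. Math. 43 (1977).

\bibitem[L2]{L2} G. Lusztig, Characters of reductive groups over a finite field, Ann. of Math. Studies 107, Princeton University Press, 1984.

\bibitem[L3]{L3} G. Lusztig, On the representations of reductive groups with disconnected centre, Ast\'erisque 168 (1988).

\bibitem[Mc]{Mc} G. J. McNinch, Nilpotent orbits over ground fields of good characteristic, Math. Ann. 329 (2004).

\bibitem[MP]{MP} A. Moy and G. Prasad, Unrefined minimal $K$-types for $p$-adic groups, Invent. Math. 116 (1994).

\bibitem[OU]{OU} J. B. Olsson and K. Uno, Dade's conjecture for general linear groups in the defining characteristic, Proc. London Math. Soc. 72 (1996).

\bibitem[Sp1]{Sp1} B. Sp\"ath, A reduction theorem for Dade's projective conjecture, J. Eur. Math. Soc. 19 (2017).

\bibitem[Sp2]{Sp2} B. Sp\"ath, Extensions of characters in type D and the inductive McKay condition, II, Invent. Math. 242 (2025).

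\bibitem[SS]{SS} T. A. Springer and R. Steinberg, Conjugacy classes, in: Lecture Notes in Math. 131, Springer, 1970.

\bibitem[S]{S} B. Srinivasan, Quadratic unipotent blocks in general linear, unitary and symplectic groups, J. Group Theory 16 (2013).

\bibitem[Su]{Su} H. Sukizaki, Dade's conjecture for special linear groups in the defining characteristic, J. Algebra 220 (1999).

\bibitem[TW]{TW} J. Th\'evenaz and P. J. Webb, Homotopy equivalence of posets with a group action, J. Combin. Theory Ser. A 56 (1991).

\bibitem[U]{U} K. Uno, Conjectures on character degrees for the simple Thompson group, Osaka J. Math. 41 (2004).

\bibitem[W]{W} J.-L. Waldspurger, Une conjecture de Lusztig pour les groupes classiques, M\'em. Soc. Math. Fr. 96 (2004).

\end{thebibliography}

\end{document}
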